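\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nilp}{\mathtt{Nilp}}
\newcommand{\ov}{\overline}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
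\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothness of filtered RZ spaces]{Smoothness of filtered Rapoport--Zink spaces: a proof without local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Zhang showed that the moduli functor of filtered $p$-divisible groups attached to an unramified EL or PEL datum is a formally smooth formal scheme, formally locally of finite type. We give a simpler proof, in which one explicit formula replaces the local model and the induction on the length of the filtration. It applies to every prime $p$ and every isogeny class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intersection problems on Shimura varieties often localize to the formal moduli spaces of $p$-divisible groups of Rapoport and Zink \cite{RZ} (RZ spaces). These spaces are attached to reductive groups, whereas many subgroups that define automorphic periods are not reductive. In order to state an arithmetic fundamental lemma conjecture for Bessel subgroups, Zhang \cite{Z} introduced RZ spaces attached to parabolic subgroups, in which the $p$-divisible group carries a filtration. His main theorem \cite[Thm.~3.4]{Z} says that, for unramified data, they are formal schemes, formally locally of finite type and formally smooth. This paper gives a simpler proof of that theorem (Theorem \ref{th:main} below).

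The substantial part is the smoothness. The proof in \cite[\S3.4]{Z} follows the method of \cite[\S3]{RZ}. One defines a filtered local model, compares it \'etale locally with the moduli space, and shows that it is smooth by induction on the length of the filtration. Each step of the induction is a fibration in open subschemes of Grassmannians. In the PEL case each step also needs an auxiliary moduli problem and a second fibration, in Lagrangian subbundles.

Filtered RZ spaces for non-basic isogeny classes were studied earlier by Mantovan, who proved the analogous theorem \cite[Prop.~11]{Man} (we quote it from \cite{Ho}). According to \cite[\S3]{Z}, her method is also that of \cite{RZ}. More recently, Gardner and Madapusi \cite[\S1.2]{GM} have constructed smooth analogs of the stack of truncated $p$-divisible groups for smooth affine groups that need not be reductive. Their theory is far more general, and rests on prismatic and derived geometry.

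We lift all steps of the filtration at once across a square-zero extension. Choose a basis of the Hodge filtration adapted to the flag and to the endomorphisms, and lift it to vectors $x_j$ in the Dieudonn\'e crystal. In the EL case nothing more is needed. In the PEL case the span of the $x_j$ has to be made isotropic, and we replace $x_j$ by
\[
x_j+\sum_{k<j}\pair{x_j,x_k}\,y_k,
\]
where the $y_k$ belong to a dual basis. The point is that this correction respects a self-dual flag automatically: whenever $y_k$ would move $x_j$ out of its step of the flag, the coefficient $\pair{x_j,x_k}$ is zero. So there is no local model, no \'etale comparison and no induction; see \S\ref{ss:lift}. The statement in \cite{Z} allows symplectic data at $p=2$, where a skew-symmetric form need not be alternating. We supply the extra verification for that case in \S\ref{ss:two}.

The tools are classical. Proving smoothness by lifting the Hodge filtration goes back to Grothendieck and Messing \cite{Me}; see \cite{BH} for a version that lifts Pappas--Rapoport flags one step at a time. The formula above is the first-order form of the symplectic Gram--Schmidt process. Our contribution is to observe that it settles the filtered problem in one step. For the representability (\S\ref{s:rep}) we keep Zhang's idea of embedding the functor in a product of RZ spaces, and we write out the details. No result of \cite{Z} or \cite{Man} is used. What we quote is listed in \S\ref{s:unfil}.

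\section{$p$-divisible groups: the unfiltered case}\label{s:unfil}

Let $p$ be any prime, $\BF=\ov{\BF}_p$ and $W=W(\BF)$. Let $\Nilp$ be the category of $W$-schemes on which $p$ is locally nilpotent, and write $\ov S=S\otimes_W\BF$ for $S\in\Nilp$.

\subsection{Quasi-isogenies}
We use the following facts about $p$-divisible groups over $S\in\Nilp$.
\begin{itemize}
\item[(R1)] Reduction modulo a nilpotent ideal is injective on homomorphisms and bijective on quasi-homomorphisms (Drinfeld's rigidity, \cite[Lem.~1.1.3]{Ka}).
\item[(R2)] The locus where a quasi-homomorphism $f\colon X\to Y$ is a homomorphism is a closed subscheme of $S$. This is \cite[Prop.~2.9]{RZ}, applied to the quasi-isogeny $(x,y)\mapsto(x,y+fx)$ of $X\times Y$.
\item[(R3)] Let $\BX$ be a $p$-divisible group over $\BF$. The functor $\CN(\BX)$ of pairs $(X,\rho)$, where $X$ is a $p$-divisible group over $S$ and $\rho\colon X_{\ov S}\to\BX_{\ov S}$ is a quasi-isogeny, is a formal scheme, formally locally of finite type over $\Spf W$ \cite[Thm.~2.16]{RZ}.
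\end{itemize}

\subsection{Deformations}
By a \emph{square-zero extension} we mean a surjection $R'\to R$ of artinian local $W$-algebras with residue field $\BF$, whose kernel $I$ satisfies $I^2=0$. We give $I$ the trivial divided powers, which are nilpotent. For a $p$-divisible group $X$ over $R$, let $D(X)$ be the value at $R'$ of its covariant Dieudonn\'e crystal on the nilpotent crystalline site. It is a finite free $R'$-module, and there is a Hodge sequence of free $R$-modules
\[
0\longrightarrow\omega(X)\longrightarrow D(X)\otimes_{R'}R\longrightarrow\Lie X\longrightarrow0 .
\]
For $R'=R=\BF$ this is $0\to \mathsf VM/pM\to M/pM\to M/\mathsf VM\to0$, where $M$ is the covariant Dieudonn\'e module. These constructions, and the duality below, are functorial in $X$ and commute with base change along maps of square-zero extensions.
\begin{itemize}
\item[(D1)] The category of $p$-divisible groups over $R'$ is equivalent, by $X'\mapsto(X'_R,\omega(X'))$, to that of pairs $(X,L)$, where $L\subset D(X)$ is a direct summand lifting $\omega(X)$ (\cite[V, Thm.~1.6]{Me}; see also \cite[2.3--2.4]{CO}).
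\item[(D2)] The module $D(X^\vee)$ is dual to $D(X)$, and the Hodge submodules of dual groups, over $R$ or $R'$, are each other's annihilators \cite[\S5.3]{BBM}. A \emph{principal polarization}, i.e., an isomorphism $\lambda\colon X\to X^\vee$ with $\lambda^\vee=-\lambda$, gives a perfect skew-symmetric form $\pair{\cdot,\cdot}$ on $D(X)$ with $\omega(X)^\perp=\omega(X)$. By (D1), the isomorphism $\lambda$ lifts to the group defined by $L$ if and only if $L^\perp=L$.
\item[(D3)] The functors $D$, $\omega$ and $\Lie$ preserve short exact sequences. Indeed, this holds over $\BF$ by Dieudonn\'e theory, and a three-term complex of finite free modules over a local ring is short exact if it is so over the residue field.
\end{itemize}
Finally we need the usual criterion for smoothness.
\begin{itemize}
\item[(S)] A formal scheme $\CM$, formally locally of finite type over $\Spf W$, is formally smooth if its complete local rings at all $\BF$-points are power series rings over $W$ \cite[5.4]{AJP}. The latter holds if $\CM(R')\to\CM(R)$ is surjective for all square-zero extensions \cite[Prop.~2.5]{Sch}.
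\end{itemize}

\section{Filtered RZ spaces: representability}\label{s:rep}

\subsection{The datum}
Fix an unramified simple integral filtered RZ datum in the sense of \cite[\S3.1]{Z}. Its reflex field $E$ is unramified, so that $O_{\breve E}=W$. Only the following part of the datum concerns us:
\begin{itemize}
\item a finite unramified extension $F$ of $\BQ_p$, with an involution $*$ (possibly trivial) in the PEL case;
\item an $F$-vector space $V\neq0$ with a flag $0=\Fil^0V\subset\cdots\subset\Fil^\ell V=V$;
\item for $1\le i\le\ell$ and each embedding $\varphi\colon O_F\to W$, the multiplicities $r^i_\varphi$ and $s^i_\varphi$ of the weights $0$ and $1$ of the cocharacter $\mu$ on the $\varphi$-part of $\gr^iV\otimes_{\BQ_p}\ov{\BQ}_p$.
\end{itemize}
As $F$ is unramified, we have $O_F\otimes_{\BZ_p}W=\prod_\varphi W$. Every module $N$ over this ring is therefore the direct sum of its eigenspaces $N_\varphi$. In the PEL case we put $\ov\varphi=\varphi\circ*$.

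\subsection{The moduli space}
A \emph{filtered object} over $S\in\Nilp$ is a $p$-divisible group $X$ with an action $\iota$ of $O_F$ and $O_F$-stable $p$-divisible subgroups $0=X_0\subset\cdots\subset X_\ell=X$, subject to the Kottwitz condition
\begin{equation}\label{eq:kott}
\charac(\iota(a);\Lie X_i)=\prod_\varphi(T-\varphi(a))^{r^1_\varphi+\cdots+r^i_\varphi},\qquad a\in O_F,\quad 1\le i\le\ell .
\end{equation}
(Recall that a quotient by a $p$-divisible subgroup is again a $p$-divisible group.) In the PEL case $X$ also carries a principal polarization $\lambda$ whose Rosati involution induces $*$, and the resulting sequences
\begin{equation}\label{eq:sd}
0\longrightarrow X_{\ell-i}\longrightarrow X\longrightarrow X_i^\vee\longrightarrow0,\qquad 0\le i\le\ell,
\end{equation}
are required to be exact.

Fix a filtered object $\BX$ over $\BF$. In \cite{Z} its isocrystal is prescribed by the datum and is isoclinic, but the theorem does not need this. Let $\CM(S)$ be the set of isomorphism classes of filtered objects $X$ over $S$ with an $O_F$-linear quasi-isogeny $\rho\colon X_{\ov S}\to\BX_{\ov S}$ that restricts to quasi-isogenies $\rho_i\colon X_{i,\ov S}\to\BX_{i,\ov S}$. In the PEL case we ask that, locally on $\ov S$, we have $\lambda=\rho^*(c\lambda_\BX)$ for some $c\in\BQ_p^\times$.

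\begin{theorem}[Zhang]\label{th:main}
In both the EL and the PEL case, $\CM$ is represented by a formal scheme which is formally locally of finite type and formally smooth over $\Spf W$.
\end{theorem}

\begin{proof}
We treat the representability here and the smoothness in \S\ref{s:smooth}. In the PEL case $\CM$ is the disjoint union of the subfunctors on which $c$ is constant, so we fix $c$ from now on.\footnote{If polarizations are taken up to $\BZ_p^\times$, the union runs over $c\in p^\BZ$ and nothing else changes.}

Consider $\CN=\prod_{i=1}^\ell\CN(\BX_i)$, the product being over $\Spf W$, with its universal pairs $(X_i,\rho_i)$. By (R1), the $\rho_i$ transport the structure maps of $\BX$ to quasi-homomorphisms over $\CN$. Here the structure maps are the inclusions $\BX_{i-1}\to\BX_i$, the action on each $\BX_i$ of a $\BZ_p$-basis of $O_F$, and in the PEL case $c\lambda_\BX$ and its inverse. By (R2), the locus where all of them become homomorphisms is a closed formal subscheme $\CZ\subset\CN$. Every identity among the structure maps of $\BX$ persists over $\CZ$, by (R1). Thus $\CM$ is the subfunctor of $\CZ$ on which the maps $X_{i-1}\to X_i$ are monomorphisms and \eqref{eq:kott} and \eqref{eq:sd} hold. We check that it is open.

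The map $X_{i-1}\to X_i$ is a monomorphism if and only if it is one on $p$-torsion. This means that the map $\CO_{X_i[p]}\to\CO_{X_{i-1}[p]}$ of finite locally free $\CO_S$-modules is surjective, which is an open condition.

Condition \eqref{eq:kott} is equivalent to $\rank(\Lie X_i)_\varphi=r^1_\varphi+\cdots+r^i_\varphi$ for all $i$ and $\varphi$, as one sees by taking $a$ whose residue class generates $O_F/p$. This too is open.

Condition \eqref{eq:sd} is now automatic. The composite $X_{\ell-i}\to X_i^\vee$ vanishes because it does for $\BX$, so $\lambda$ induces a monomorphism $X_{\ell-i}\to(X/X_i)^\vee$. The two groups have the same height, again because this holds for $\BX$. Hence the map is an isomorphism.

So $\CM$ is open in $\CZ$, and by (R3) it is a formal scheme, formally locally of finite type over $\Spf W$.
\end{proof}

\section{Filtered RZ spaces: formal smoothness}\label{s:smooth}

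\subsection{Lifting the Hodge filtration}\label{ss:lift}
Let $R'\to R$ be a square-zero extension with kernel $I$, and let $(X,\rho)\in\CM(R)$. Put $D=D(X)$, $D_i=D(X_i)$, $\omega=\omega(X)$ and $\omega_i=\omega(X_i)$. By (D3), the $D_i$ and the $\omega_i$ are flags of direct summands in $D$ and $\omega$. In the PEL case, \eqref{eq:sd} and the Rosati condition give
\begin{equation}\label{eq:perp}
D_i^\perp=D_{\ell-i},\qquad \pair{D_\varphi,D_\psi}=0\quad\text{unless }\psi=\ov\varphi .
\end{equation}
In that case we consider the condition
\begin{equation}\label{eq:alt}
\pair{x,x}=0\quad\text{for every $\varphi$ and every $x\in D_\varphi$ whose reduction lies in $\omega$.}
\end{equation}
It holds if $p$ is odd, by skew-symmetry. It also holds if $*\neq\id$, by \eqref{eq:perp}.

\begin{lemma}\label{lem:lift}
The point $(X,\rho)$ lifts to $\CM(R')$, provided that \eqref{eq:alt} holds in the PEL case.
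\end{lemma}

\begin{proof}
For each $(i,\varphi)$, the Hodge sequence of $X_i/X_{i-1}$ allows us to choose a basis of $(\omega_i/\omega_{i-1})_\varphi$ and extend it to a basis of $(D_i/D_{i-1})_\varphi\otimes_{R'}R$. Lift all these vectors to $D_{i,\varphi}$, those of the first basis by way of $\omega_{i,\varphi}$. Together the lifts form a basis $x_1,\dots,x_h$ of $D$. Write $(i_j,\varphi_j)$ for the pair that gave rise to $x_j$, and number the basis so that $x_1,\dots,x_g$ are the vectors coming from $\omega$. Then the $x_j$ with $i_j\le i$ form a basis of $D_i$, and those among them with $j\le g$ reduce to a basis of $\omega_i$.

In the EL case put $x'_j=x_j$. In the PEL case let $y_1,\dots,y_h$ be the dual basis of $D$, so that $\pair{x_j,y_k}=\delta_{jk}$, and put
\begin{equation}\label{eq:GS}
x'_j=x_j+\sum_{k<j}\pair{x_j,x_k}\,y_k,\qquad 1\le j\le g .
\end{equation}
The coefficients lie in $I$, since $\omega$ is isotropic. As $I^2=0$, we get
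\begin{equation}\label{eq:iso}
\pair{x'_k,x'_j}=\pair{x_k,x_j}+\pair{x_j,x_k}=0\quad(k<j),\qquad
\pair{x'_j,x'_j}=\pair{x_j,x_j}=0 .
\end{equation}
Moreover $x'_j-x_j\in ID_{i_j,\varphi_j}$. Indeed, $y_k$ is orthogonal to $D_{i_k-1}$ and to $D_\varphi$ for all $\varphi\neq\varphi_k$, so \eqref{eq:perp} gives $y_k\in D_{\ell+1-i_k,\,\ov{\varphi_k}}$. If $\pair{x_j,x_k}\neq0$, then \eqref{eq:perp} also gives $i_j\ge\ell+1-i_k$ and $\varphi_j=\ov{\varphi_k}$, whence $y_k\in D_{i_j,\varphi_j}$.

In both cases it follows that
\[
L_i=\sum_{j\le g,\ i_j\le i}R'x'_j
\]
is an $O_F$-stable direct summand of $D_i$ lifting $\omega_i$, and that $L_{i-1}\subset L_i$. In the PEL case $L_\ell^\perp=L_\ell$, by \eqref{eq:iso} and because $h=2g$. By (D1) and (D2), the groups $X_i$ lift to $R'$ together with the maps $X_{i-1}\to X_i$, the actions of $O_F$ and the isomorphism $\lambda$. By (R1), the $\rho_i$ lift compatibly with these maps. We obtain a point of $\CZ(R')$ lifting $(X,\rho)$. It lies in $\CM(R')$, because $\CM$ is open in $\CZ$.
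\end{proof}

In view of (S), this proves Theorem \ref{th:main}, except in the PEL case with $p=2$ and $*=\id$.

\subsection{The symplectic case at $p=2$}\label{ss:two}
Here we verify \eqref{eq:alt} for enough extensions. Write the complete local ring of $\CM$ at an $\BF$-point as $A=P/J$, where $P=W[[t_1,\dots,t_d]]$ with $d$ minimal. If $\fkm$ is the maximal ideal of $P$, then $J\subset\fkm^2+2W$. Put $R_n=P/\fkm^n$. By (S), it suffices to show that $J=0$.

First take the extension $W/4\to\BF$. As $\BF$ is perfect, $(X,\lambda)$ is the Frobenius twist of a principally polarized group $(Y,\lambda_Y)$. The Frobenius isogeny $f\colon Y\to X$ satisfies $f^\vee\lambda f=2\lambda_Y$, since $f^\vee$ is the Verschiebung of $Y^\vee$. Modulo $2$, the image of $D(f)$ is $\mathsf VM/2M=\omega$. So any $x\in D$ that reduces into $\omega$ has the form $D(f)y+2w$, and skew-symmetry gives
\[
\pair{x,x}=\pair{D(f)y,D(f)y}=2\pair{y,y}_Y=0 .
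\]
Lemma \ref{lem:lift} now yields a local $W$-homomorphism $A\to W/4$. The composite $P\to W/4$ kills $J$ and $\fkm^2$ but not $2$. Hence $J\subset\fkm^2$, and we have a surjection $A\to R_2$.

Next take $R_{n+1}\to R_n$ with $n\ge2$. Then $R_{n+2}\to R_n$ is also a square-zero extension, so any $x\in D$ lifts to a vector $\tilde x$ in the value of the crystal at $R_{n+2}$. By skew-symmetry $\pair{\tilde x,\tilde x}$ is killed by $2$. The annihilator of $2$ in $R_{n+2}$ is $\fkm^{n+1}/\fkm^{n+2}$, because $\gr_\fkm P$ is a domain and $2\notin\fkm^2$. Hence $\pair{x,x}=0$ in $R_{n+1}$.

By Lemma \ref{lem:lift}, the surjection $A\to R_2$ therefore lifts successively to all $R_n$, and so to a map $A\to P$. This map is surjective, since it is so modulo $\fkm^2$. The composite $P\to A\to P$ is a surjective endomorphism of a noetherian ring, hence injective. Thus $J=0$, and Theorem \ref{th:main} is proved in all cases.\qed

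\subsection{The dimension}
The local model is also used in \cite[\S3.4]{Z} to compute the relative dimension of $\CM$. This is not part of the theorem, but it can be read off as well. Assume, as in \cite{Z}, that the filtered isocrystal of $\BX$ is the one given by the datum. Then $(\omega_i/\omega_{i-1})_\varphi$ has rank $s^i_\varphi$.

For the extension $\BF[\epsilon]\to\BF$, a lifting of $\omega_i$ is the graph of $\epsilon$ times a linear map $\omega_i\to\Lie X_i$. By (D1) and (D2), the tangent space of $\CM$ therefore consists of the $O_F\otimes\BF$-linear maps $u\colon\omega\to\Lie X$ with $u(\omega_i)\subset\Lie X_i$, such that the form $\pair{x,uy}$ on $\omega$ is symmetric in the PEL case. In the EL case its dimension is
\[
\sum_\varphi\sum_{i\le i'}r^i_\varphi s^{i'}_\varphi .
\]
In the PEL case $\Lie X$ is dual to $\omega$, with $\Lie X_i$ the annihilator of $\omega_{\ell-i}$, and the dimension is
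\[
\#\{(k,j)\mid 1\le k\le j\le g,\ \ i_j+i_k>\ell,\ \ \varphi_j=\ov{\varphi_k}\}.
\]

\begin{example}
For the Ginzburg--Rallis parabolic \cite[\S4]{Z} we have $F=\BQ_p$, $\ell=3$ and $r^i=s^i=1$, which gives $6$. For the Bessel parabolic \cite[\S5.3]{Z}, the field $F$ is quadratic, $\dim_FV=n$ and $\ell=2r+1$. One eigenspace of $\omega$ is a line in degree $r+1$. The other has dimension $n-1-2r$ in that degree and dimension $1$ in each of the remaining degrees. The count gives $n-1-r$. Both values agree with \cite{Z}.
\end{example}

\end{document}
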